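\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Torsors of complements and MRD codes]{Torsors of complements and the density of maximum rank distance codes}
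\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count common complements of subspaces over a finite field by working inside the affine space formed by the complements of one of them. We show that the density of $\bF_q$-linear maximum rank distance codes of $m\times n$ matrices with distance $d$ tends, as $m\to\infty$, to $\prod_{l\ge1}(1-q^{-l})^N$, where $N$ is the number of $(d-1)$-dimensional subspaces of $\bF_q^n$. Thus these codes are not sparse for long columns, which settles a question left open by Gruica and Ravagnani. For $q\to\infty$ we determine the exponent of the density up to an absolute constant factor. We also show that there are at most $q^{5n^3/6+O(n^2)}$ semifields of dimension $n$ over $\bF_q$.
\end{abstract}

\maketitle

\section*{Introduction}

How likely is a subspace of a finite vector space to be complementary to each of $N$ given subspaces? For $N=1$ and $N=2$ the question has an algebraic answer, since the solutions form a group once one of them is chosen as origin. For large $N$ no such group law is available, and the question includes the enumeration of finite semifields and of optimal codes in the rank metric. Nevertheless, we can make a first guess. A single condition, in large dimension over $\bF_q$, holds with probability close to
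\[
\eta=\eta(q):=\prod_{l\ge1}(1-q^{-l}),
\]
so independent conditions would give $\eta^N$. For the subspaces that occur in coding theory, we will see that this guess is right when the dimension is large compared with $N$, and far from right when the field is large.

\subsection{Torsors of complements}

Common complements also appear in the Grassmannian geometry of Bertram and Kinyon \cite{BK10}. The set $C_a$ of complements of a subspace $a$ is an affine space, and the set $C_{ab}=C_a\cap C_b$, if not empty, is a \emph{torsor}, that is, a group whose unit has been forgotten \cite[Theorem 1.2]{BK10}. If $a$ and $b$ are complementary, then this group is a general linear group, and it acts on the whole Grassmannian from both sides.

Some of our counts can be phrased in these terms. Inside $C_a$, the complements that contain a given subspace form a subtorsor, whose index is known exactly. Inside $C_{ab}$, after fixing a unit, the conditions imposed by further subspaces become conditions on square matrices, and these are invariant under inner automorphisms.

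\subsection{Maximum rank distance codes}

Let $2\le d\le n\le m$, and put
\[
t:=d-1,\qquad k:=n-t,\qquad D:=kt,\qquad s:=\max(k,t),\qquad N:=\gauss{n}{t}.
\]
A linear space of $m\times n$ matrices over $\bF_q$ in which every nonzero matrix has rank at least $d$ has dimension at most $mk$. In case of equality it is called a \emph{maximum rank distance} (MRD) \emph{code}. Such codes exist for all these parameters, by Delsarte \cite{De78}. Their \emph{density} $\delta=\delta_q(m,n,d)$ is their proportion among all subspaces of dimension $mk$.

Among the codes that are linear over $\bF_{q^m}$, almost all are MRD when $m$ is large \cite{NHRR18}. For $\bF_q$-linear codes this fails, as was shown by Byrne and Ravagnani \cite{BR20} and by Antrobus and Gluesing-Luerssen \cite{AG19}. The latter authors proved that $\limsup_{m\to\infty}\delta\le\eta^{qD+1}$, and that the limit is $\eta^{q+1}$ if $n=d=2$. Gruica and Ravagnani \cite{GR22} treated MRD codes as common complements of $N$ subspaces and proved that $\delta=O(q^{1-D})$ as $q\to\infty$. They also gave upper bounds for $m\to\infty$, but left open whether MRD codes are \emph{sparse} in this regime, that is, whether $\delta\to0$. See \cite{Gl20} for an exact count when $m=n=d=3$, and \cite{GRSZ23} for lower bounds coming from semifields. These are the closest earlier results known to us.

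\subsection{Long columns}

We prove that the $N$ conditions become independent (Corollary \ref{cor:limit}):
\[
\lim_{m\to\infty}\delta_q(m,n,d)=\eta(q)^{N}>0 .
\]
The result holds for any family of subspaces $\bF_q^m\otimes U_i$ with the $U_i$ distinct and of equal dimension, and the error term is uniform in all parameters (Theorem \ref{thm:limit}). The proof is a method of moments, of the kind used for cokernels of random matrices by Wood \cite{Wo19} and, for joint distributions, by Lee \cite{Lee23}.

\subsection{Square matrices and large fields}

In the other regimes the density is much smaller than the bound $O(q^{1-D})$ suggests. For all parameters we show that
\[
\delta\le q^{-D(s^2-1)/6}
\]
(Theorem \ref{thm:uniform}), which gives the bound on the number of semifields stated in the abstract. For fixed $m\ge n\ge3$ and $q\to\infty$ we show that
\[
\tfrac14\,q^{-D(m^2/2+mn)}\le\delta=O\bigl(q^{-D(m^2/8-m)}\bigr)
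\]
(Proposition \ref{prp:lower} and Theorem \ref{thm:large}). It follows that, for large $q$, the exponent $-\log_q\delta$ lies between two absolute positive multiples of $Dm^2$. Some questions that remain are collected in Chapter 5.

\begin{notation}
We write $\bF=\bF_q$ and $\eta_j=\prod_{l=1}^j(1-q^{-l})$, so that $|\Gl_j(\bF)|=q^{j^2}\eta_j$ and $\eta_j>\eta>1/4$. The space of $m\times n$ matrices is $W=\bF^m\otimes\bF^n$; its elements are also viewed as $n$-tuples of columns. For $U\subset\bF^n$ we put $\widehat U=\bF^m\otimes U$. Subspaces of $W$ are denoted by lower case letters. Random objects are uniformly distributed. The facts on point counting that we need are stated in Appendix A.
\end{notation}

\section{Codes as common complements}

\subsection{The affine space $C_a$}

\begin{lemma}\label{lem:chart}
Let $a\subset W$ have dimension $\alpha\ge1$ and codimension $\gamma\ge1$.
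\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item (Subtorsors) A random $c\in C_a$ contains a given subspace $x$ with probability $q^{-\alpha\dim x}$ if $x\cap a=0$, and with probability $0$ otherwise.
\item (Size) We have $|C_a|=q^{\alpha\gamma}$, and $C_a$ makes up a proportion $\theta\eta$ of the Grassmannian $\Gras_\gamma(W)$, where
\[
1\le\theta\le(1-q^{-\alpha})^{-1}(1-q^{-\gamma})^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an origin $o\in C_a$, and identify $C_a$ with $\Hom(o,a)$ by taking graphs. If $x\cap a=0$, then $x$ is the graph of a map defined on a subspace of $o$ of dimension $\dim x$, and $c\supset x$ means that $c$ extends this map. This proves (i). The proportion in (ii) is $\eta_\alpha\eta_\gamma/\eta_{\alpha+\gamma}$, and the bounds follow from $\prod_{l>j}(1-q^{-l})\ge1-q^{-j}$.
\end{proof}

A matrix has rank at most $t$ if and only if it lies in $\widehat U$ for some $U\subset\bF^n$ of dimension $t$. Since $\dim\widehat U=mt$, we obtain the description used in \cite{GR22}: \emph{the MRD codes are exactly the common complements of the $N$ subspaces $\widehat U$ with $\dim U=t$.}

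\subsection{Affine picture}

Let $U_0$ be spanned by the last $t$ basis vectors of $\bF^n$. The complements of $\widehat U_0$ are the subspaces
\[
c_G=\Bigl\{\Bigl(\xi_1,\dots,\xi_k,\ \sum_iG_{i1}\xi_i,\ \dots,\ \sum_iG_{it}\xi_i\Bigr)\ \Big|\ \xi_1,\dots,\xi_k\in\bF^m\Bigr\},
\]
where $G=(G_{ij})$ is a $k\times t$ array of $m\times m$ matrices.

\begin{definition}
A tuple $(A_1,\dots,A_r)$ of $m\times m$ matrices is \emph{anisotropic} if $\lambda_0I+\lambda_1A_1+\dots+\lambda_rA_r$ is invertible for every nonzero $\lambda\in\bF^{r+1}$. We write $\beta(m,r)$ for the probability that a random $r$-tuple is anisotropic.
\end{definition}

In the language of torsors, the $A_j$ are points of the group $\Gl_m(\bF)$ of common complements of the two axes in $\bF^m\oplus\bF^m$, with the diagonal as unit. Anisotropy is preserved by its inner automorphisms.

\begin{proposition}\label{prp:rows}
If $c_G$ is an MRD code, then every row and every column of the array $G$ is anisotropic. Consequently $\delta\le\beta(m,s)^{D/s}$.
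\end{proposition}

\begin{proof}
Take $\xi_i=\xi\ne0$ and let the other $\xi_{i'}$ be zero. The resulting codeword has rank at least $t+1$, so $\xi,G_{i1}\xi,\dots,G_{it}\xi$ are linearly independent. Hence the $i$-th row is anisotropic.

Next suppose that $(\lambda_0I+\sum_i\lambda_iG_{ij})\xi=0$ with $\xi\neq0$ and $\lambda\ne0$. Then $\lambda_i\ne0$ for some $i\ge1$. The codeword with $\xi_i=\lambda_i\xi$ for all $i$ is nonzero, and $k+1$ of its columns are multiples of $\xi$. Its rank is therefore at most $t$, a contradiction.

Every MRD code is some $c_G$, so $\delta$ is at most the probability that $c_G$ is MRD for random $G$. The rows of $G$ are independent, and so are the columns. Thus $\delta\le\beta(m,t)^k$ and $\delta\le\beta(m,k)^t$.
\end{proof}

\begin{proposition}\label{prp:lower}
For all parameters, $\delta\ge\eta\,q^{-Dm^2}$ and $\delta\ge\eta\,q^{-D(m^2/2+mn)}$.
\end{proposition}

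\begin{proof}
By Lemma \ref{lem:chart}, the Grassmannian has at most $q^{Dm^2}/\eta$ points, so the first bound just says that an MRD code exists. For the second, write $m=m_1+\dots+m_h$ with $n\le m_l<2n$. Let all $G_{ij}$ be block upper triangular of this type, with the $l$-th diagonal blocks forming the array of a fixed MRD code of size $m_l\times n$. The $G_{ij}$ preserve a flag $0=V_0\subset\dots\subset V_h=\bF^m$. Given a nonzero codeword, choose $l$ minimal with all $\xi_i\in V_l$. Modulo $V_{l-1}$ we get a nonzero word of the $l$-th code, so the rank is at least $d$. The blocks above the diagonal are arbitrary, which gives $q^{D(m^2-\sum m_l^2)/2}$ MRD codes. Finally, $\sum m_l^2\le2nm$.
\end{proof}

\section{Long columns}

In this chapter $0<t<n$, and $U_0,\dots,U_{N-1}$ is \emph{any} family of $N\ge1$ distinct $t$-dimensional subspaces of $\bF^n$. We put $a_i=\widehat U_i$ and
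\[
\mu:=\frac{N}{q-1},\qquad\varepsilon_r:=2^rq^{r^2/4-m},
\]
and we let $c$ be a random point of the affine space $C_{a_0}$.

\subsection{Moments}

For $\mathbf j=(j_1,\dots,j_{N-1})$ with entries $j_i\ge0$, let $T_{\mathbf j}(c)$ be the number of ways of choosing, for each $i\ge1$, an ordered linearly independent $j_i$-tuple of vectors in $c\cap a_i$.

\begin{lemma}\label{lem:moments}
If $\sum j_i=r$, then $|\bE\,T_{\mathbf j}-1|\le\varepsilon_r$.
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Number the vectors to be chosen as $\xi_1,\dots,\xi_r$, with $\xi_p\in a_{i(p)}$. Call such a tuple \emph{admissible} if vectors with the same value of $i(p)$ are linearly independent. Then $\bE\,T_{\mathbf j}$ is the sum, over admissible tuples, of the probability that $c$ contains the tuple.

If $i'\ne i$, then $U_{i'}\not\subset U_i$, so the map $a_{i'}\to W/a_i$ has rank at least $m$. Hence, for independent random vectors $\xi_p\in a_{i(p)}$ and fixed scalars $\lambda_p$,
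\begin{equation}\label{eq:key}
\Pr\Bigl(\sum_p\lambda_p\xi_p\in a_i\Bigr)\le q^{-m}
\quad\text{if $\lambda_p\ne0$ for some $p$ with $i(p)\ne i$.}
\end{equation}

First consider the tuples that are linearly independent modulo $a_0$. They are admissible, and each contributes $q^{-mtr}$ by Lemma \ref{lem:chart}. There are $q^{mtr}$ tuples in all. By \eqref{eq:key} with $i=0$, the proportion of those that are dependent modulo $a_0$ is at most
\[
\frac{q^r-1}{q-1}\,q^{-m}\le2q^{r-1-m}\le\varepsilon_r .
\]
So the total contribution of the first kind of tuples lies in $[1-\varepsilon_r,1]$.

Any other tuple that contributes has a span meeting $a_0$ trivially, and is therefore linearly dependent in $W$. Let $h<r$ be its rank; it contributes $q^{-mth}$. Fix a set $B$ of $h$ positions carrying a basis of the span, and fix the coefficients that express the other vectors in this basis. There are at most $2^r$ sets $B$, and at most $q^{h(r-h)}\le q^{r^2/4}$ choices of coefficients for each. Pick $p_0\notin B$ and write $\xi_{p_0}=\sum_{p\in B}\lambda_p\xi_p$. By admissibility, $\lambda_p\ne0$ for some $p$ with $i(p)\ne i(p_0)$. Since $\xi_{p_0}\in a_{i(p_0)}$, inequality \eqref{eq:key} leaves at most $q^{mth-m}$ choices for the basis. So these tuples contribute at most $\varepsilon_r$ in total.
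\end{proof}

\subsection{Inclusion and exclusion}

Let $\kappa_i=\dim(c\cap a_i)$, and define nonnegative numbers $e_r(c)$ and $b_r$ by
\[
\sum_{r\geq0}e_r(c)z^r=\prod_{i=1}^{N-1}\prod_{h=0}^{\kappa_i-1}(1+q^hz),
\qquad
\sum_{r\geq0}b_rz^r=\prod_{l\ge1}(1+q^{-l}z)^{N-1}.
\]
Let $\chi(c)$ be $1$ if all $\kappa_i$ vanish, and $0$ otherwise. Thus $\chi(c)=1$ exactly when $c$ is a common complement.

\begin{lemma}\label{lem:sieve}
For all $r\ge0$ and $R\ge1$:
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $\bigl|\chi(c)-\sum_{r<R}(-1)^re_r(c)\bigr|\le e_R(c)$;
\item $|\bE\,e_r-b_r|\le\varepsilon_rb_r$;
\item $b_r\le\mu^r/r!$ and $\sum_r(-1)^rb_r=\eta^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\chi(c)=1$, then the polynomial $\sum e_rz^r$ equals $1$. Otherwise it has the form $(1+z)\sum e'_rz^r$ with $e'_r\ge0$. The alternating sum then telescopes to $\pm e'_{R-1}$, and $e'_{R-1}\le e_R$.

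(ii) Put $\gamma_j=\prod_{l=1}^j(q^l-1)^{-1}=q^{j(j-1)/2}/|\Gl_j(\bF)|$. We use the classical identities of Gauss and Euler,
\[
\prod_{h=0}^{\kappa-1}(1+q^hz)=\sum_jq^{j(j-1)/2}\gauss{\kappa}{j}z^j,
\qquad
\prod_{l\ge1}(1+q^{-l}z)=\sum_j\gamma_jz^j .
\]
A space of dimension $\kappa$ contains $\gauss{\kappa}{j}|\Gl_j(\bF)|$ independent $j$-tuples. Hence, summing over all $\mathbf j$ with $\sum j_i=r$,
\[
e_r(c)=\sum_{\mathbf j}\gamma_{j_1}\cdots\gamma_{j_{N-1}}T_{\mathbf j}(c),
\qquad
b_r=\sum_{\mathbf j}\gamma_{j_1}\cdots\gamma_{j_{N-1}} .
\]
Now apply Lemma \ref{lem:moments}.

(iii) The number $b_r$ is the $r$-th elementary symmetric function of positive numbers whose sum is at most $\mu$. For the last claim put $z=-1$.
\end{proof}

\subsection{The limit}

\begin{theorem}\label{thm:limit}
Let $\Delta$ be the proportion of common complements of $\widehat U_0,\dots,\widehat U_{N-1}$ in $\Gras_{m(n-t)}(W)$. If $m\ge100(1+\mu)^2$, then
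\[
\Bigl|\frac{\Delta}{\eta^N}-1\Bigr|\le e^{-\sqrt m/2}.
\]
\end{theorem}

\begin{proof}
Let $\rho=\bE\chi$ and $R=\lfloor\sqrt m\rfloor$. Since $\varepsilon_r$ increases with $r$, Lemma \ref{lem:sieve} gives
\[
|\rho-\eta^{N-1}|\le\varepsilon_R\sum_{r\le R}b_r+b_R+\sum_{r\ge R}b_r
\le\varepsilon_Re^{\mu}+2e^{e\mu-R},
\]
where we used $\sum_{r\ge R}\mu^r/r!\le e^{-R}\sum_r(e\mu)^r/r!$. From $1-x\ge e^{-2x}$ for $0\le x\le1/2$ we get $\eta^{N-1}\ge e^{-2\mu}$. Therefore
\[
\Bigl|\frac{\rho}{\eta^{N-1}}-1\Bigr|\le2^{\sqrt m-3m/4}e^{3\mu}+2e^{5\mu-R}.
\]
By hypothesis $\sqrt m\ge10$ and $\mu\le\sqrt m/10-1$. So the first term is at most $e^{-4\sqrt m}$ and the second at most $2e^{-4}e^{-\sqrt m/2}$. Their sum is less than $e^{-\sqrt m/2}/10$. Finally, Lemma \ref{lem:chart} gives $\Delta=\theta\eta\rho$ with $1\le\theta\le(1-2^{-m})^{-2}$, and the claim follows.
\end{proof}

Taking all $t$-dimensional subspaces of $\bF^n$, we obtain:

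\begin{corollary}\label{cor:limit}
For all $q$ and all $2\le d\le n$,
\[
\lim_{m\to\infty}\delta_q(m,n,d)=\prod_{l\ge1}(1-q^{-l})^{\gauss{n}{d-1}} .
\]
In particular, MRD codes are not sparse as $m\to\infty$. Their number is asymptotic to $\eta^{N-1}q^{Dm^2}$.
\end{corollary}

\begin{example}
For $n=d=2$ we have $N=q+1$, and we recover the limit found in \cite{AG19}. Other families $(U_i)$ give other classes of codes. The coordinate subspaces give the $\bF$-linear MDS codes over the alphabet $\bF^m$, with limiting density $\eta^{\binom n{d-1}}$. Working over $\bF_{q^\ell}$, with the subspaces defined over $\bF_q$, we find that the limiting density of MRD codes among the $\bF_{q^\ell}$-linear codes, for fixed $\ell$, is $\eta(q^\ell)^N$.
\end{example}

\begin{remark}
Some hypothesis relating $m$ to a power of $\mu$ is necessary. For MRD codes, Proposition \ref{prp:lower} and $\eta^N\le e^{-\mu}$ give $\delta/\eta^N\ge\eta\exp(\mu-Dm^2\log q)$. So the conclusion of Theorem \ref{thm:limit} fails once $\mu\geq Dm^2\log q+3$.
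\end{remark}

\section{Partial spreads}

\subsection{Complements of pairwise complementary subspaces}

The bounds of \cite{GR22} rest on a second moment estimate, applied once to the whole complement. For a partial spread, such an estimate can be applied to each vector of a basis in turn.

\begin{lemma}\label{lem:spread}
The number of common complements of $\sigma\ge1$ pairwise complementary $m$-dimensional subspaces of $\bF^{2m}$ is at most
\[
q^{m^2}\prod_{l=1}^m\bigl(1+(\sigma-1)q^{-l}\bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
We count ordered bases of common complements. Suppose that $i<m$ vectors have been chosen, spanning a space $x$ that meets each of the given subspaces trivially. The next vector $\xi$ must avoid $a+x$ for each given subspace $a$. For random $\xi\in\bF^{2m}$, the event $\xi\in a+x$ has probability $p=q^{i-m}$. These events are pairwise independent, since $(a+x)+(b+x)=\bF^{2m}$ for $a\neq b$. If $Y$ is the number of events that occur, then the Cauchy--Schwarz inequality gives
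\[
\Pr(Y=0)\le1-\frac{(\bE Y)^2}{\bE Y^2}=\frac{1-p}{1+(\sigma-1)p}.
\]
Multiply over $i=0,\dots,m-1$, multiply by $q^{2m^2}$, and divide by $|\Gl_m(\bF)|=q^{m^2}\eta_m$.
\end{proof}

\subsection{A bound for all parameters}

\begin{theorem}\label{thm:uniform}
For $r\le m$ we have $\beta(m,r)\le q^{-\binom{r+1}3}$. Consequently, for all $q$ and all $2\le d\le n\le m$,
\[
\delta\le q^{-D(s^2-1)/6}.
\]
\end{theorem}

\begin{proof}
Suppose that $(A_1,\dots,A_{j-1})$ is anisotropic. The graphs of the $q^j$ matrices in the span of $I,A_1,\dots,A_{j-1}$, together with $0\oplus\bF^m$, are $q^j+1$ pairwise complementary subspaces. If $(A_1,\dots,A_j)$ is anisotropic, then the graph of $A_j$ is a common complement of them. By Lemma \ref{lem:spread}, the proportion of such $A_j$ is at most
\[
\prod_{l=1}^m(1+q^{j-l})^{-1}\le q^{-\binom j2}.
\]
Since $\sum_{j\le r}\binom j2=\binom{r+1}3$, the first claim follows. The second now follows from Proposition \ref{prp:rows}.
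\end{proof}

Recall that a \emph{semifield} over $\bF$ is a finite-dimensional unital $\bF$-algebra without zero divisors, not necessarily associative.

\begin{corollary}
Up to isomorphism, there are at most $q^{n^2(n-1)-\binom n3}$ semifields of dimension $n$ over $\bF_q$.
\end{corollary}

\begin{proof}
Choose a basis that begins with the unit. The left multiplications by the other basis vectors determine the algebra, and they form an anisotropic $(n-1)$-tuple of $n\times n$ matrices.
\end{proof}

\section{Large fields}

The exponent in Theorem \ref{thm:uniform} has the right order when $m/n$ is bounded, since $s\ge n/2$. To treat arbitrary $m$, we use the plane curve attached to a pair of matrices. In this chapter, implied constants depend only on $m$ and $n$.

\subsection{Reducible determinants}

For $m\times m$ matrices $A$ and $X$, put
\[
f_{A,X}(u,v):=\det(uI-X-vA).
\]
Call a polynomial in $u,v$ \emph{monic of degree $e$} if it has total degree $e$ and the coefficient of $u^e$ is $1$. Then $f_{A,X}$ is monic of degree $m$, and each of its factors is a scalar multiple of a monic polynomial.

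Fix positive integers $d_1,\dots,d_h$ with sum $m$, and put $\omega=\sum_{i<j}d_id_j$. Let $Z$ be the set of tuples $(A,X,f_1,\dots,f_h)$ in which $f_i$ is monic of degree $d_i$, the $f_i$ are pairwise coprime, and $f_1\cdots f_h=f_{A,X}$. Coprimality means that the resultants with respect to $u$ are nonzero polynomials in $v$, so $Z$ is a locally closed subscheme of an affine space over $\bZ$.

\begin{lemma}\label{lem:reducible}
In every positive characteristic, $\dim Z\le2m^2-\omega$.
\end{lemma}

The proof is a mass count of the kind that is standard for Higgs bundles; see, e.g., \cite{MS20}.

\begin{proof}
By (A2), it suffices to show that $Z$ has $O(Q^{2m^2-\omega})$ points over each finite field $K$, where $Q=|K|$. By a \emph{pair} $P=(E,\varphi)$ we mean a vector bundle $E$ on $\bP^1_K$ with a morphism $\varphi:E\to E(1)$. Its characteristic polynomial is computed over the function field $K(v)$. A point of $Z(K)$ gives the pair $(\cO^m,\varphi)$, where $\varphi$ is the homogenization of $X+vA$. Let $E^i$ be the kernel of
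\[
(f_1\cdots f_i)(\varphi):\cO^m\to\cO(d_1+\dots+d_i)^m .
\]
Then $0=E^0\subset\dots\subset E^h=\cO^m$ is a filtration by $\varphi$-invariant subbundles. By primary decomposition over $K(v)$, the induced pair on $E_i:=E^i/E^{i-1}$ has rank $d_i$ and characteristic polynomial $f_i$. In particular, $\varphi$ and the filtration determine the point of $Z(K)$. Hence $|Z(K)|$ is $|\Gl_m(K)|$ times the mass of the filtered pairs that arise in this way. We bound this mass in three steps.

\emph{The bundles $E_i$.} Every vector bundle on $\bP^1$ is a sum of line bundles. The bundle $\cO^m/E^i$ is globally generated and embeds into $\cO(m)^m$, so its degree and the degrees of its summands lie in $[0,m^2]$. Therefore the summands of $E^i\subset\cO^m$ have degrees in $[-m^2,0]$. Since $E_i$ is a quotient of $E^i$ and a subbundle of $\cO^m/E^{i-1}$, its summands have degrees in $[-m^2,m^2]$. So there are $O(1)$ possibilities for each $E_i$.

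\emph{The pairs on $E_i$.} The pairs with underlying bundle $E_i$ have mass $|\Hom(E_i,E_i(1))|/|\Aut E_i|$. Since $h^0(\cO(l+1))-h^0(\cO(l))\le1$ for every integer $l$, we have $|\Hom(E_i,E_i(1))|\le Q^{d_i^2}|\End E_i|$. Modulo its radical, $\End E_i$ is a product of matrix algebras whose sizes add up to $d_i$, so $|\Aut E_i|\ge2^{-d_i}|\End E_i|$. The mass is thus $O(Q^{d_i^2})$.

\emph{Extensions.} Let $P'=(E',\varphi')$ and $P''=(E'',\varphi'')$ be pairs of ranks $d'$ and $d''$ with coprime characteristic polynomials. An extension of $P''$ by $P'$ splits, as an extension of bundles, over each of the two standard affine charts. It is thus given by an off-diagonal block of $\varphi$ on each chart and a gluing map on the overlap, up to changes of the two splittings. These are the \v Cech cocycles and coboundaries that compute the first hypercohomology group of the complex
\[
\mathcal{H}om(E'',E')\to\mathcal{H}om(E'',E')(1),\qquad\psi\mapsto\varphi'\psi-\psi\varphi''.
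\]
By coprimality, this map is bijective over $K(v)$. Hence it is injective, and comparing degrees shows that its cokernel is a torsion sheaf of length $d'd''$. It follows that $\Hom(P'',P')=0$ and $|\Ext^1(P'',P')|=Q^{d'd''}$.

Applying (A4) along the filtration, we find that the total mass is $O(Q^{\sum d_i^2+\omega})$. Since $\sum d_i^2+\omega=m^2-\omega$ and $|\Gl_m(K)|\le Q^{m^2}$, the lemma follows.
\end{proof}

\subsection{Anisotropic pairs of matrices}

\begin{proposition}\label{prp:net}
As $q\to\infty$, we have $\beta(m,2)=O(q^{-m^2/4})$.
\end{proposition}

\begin{proof}
Let $(A,X)$ be anisotropic, so that $f_{A,X}$ has no zero in $\bF^2$. Over the algebraic closure, write $f_{A,X}=f_1\cdots f_h$, where the $f_i$ are powers of distinct monic irreducible polynomials, and let $d_i=\deg f_i$. The Frobenius map permutes the $f_i$. If it fixed one of them, then $f_{A,X}$ would have an absolutely irreducible factor defined over $\bF$, which for large $q$ contradicts (A3). So every $f_i$ has a conjugate different from itself, and $d_i\le m/2$. Hence
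\[
\omega=\tfrac12\Bigl(m^2-\sum d_i^2\Bigr)\ge\frac{m^2}4 .
\]
Thus $(A,X)$ is an $\bF$-point of the projection of one of finitely many schemes $Z$ with $\omega\ge m^2/4$. By Chevalley's theorem these projections are constructible over $\bZ$. By Lemma \ref{lem:reducible} and (A1), each has $O(q^{2m^2-m^2/4})$ points over $\bF$.
\end{proof}

\begin{remark}
For $m=3$ the only possible type is $(1,1,1)$, and the proof gives $O(q^{-3})$. This is the order of the exact count in \cite{Gl20}.
\end{remark}

\subsection{The exponent of the density}

\begin{theorem}\label{thm:large}
Fix $m\ge n\ge3$ and $2\le d\le n$, and let $q\to\infty$.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item We have $\delta=O(q^{-D(m^2/8-m)})$. If $s=2$, then $\delta=O(q^{-Dm^2/8})$.
\item The exponent has order $Dm^2$, with absolute constants:
\[
\frac{Dm^2}{162}\le\liminf_{q\to\infty}(-\log_q\delta)\le\limsup_{q\to\infty}(-\log_q\delta)\le Dm^2 .
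\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $n\ge3$, we have $s\ge2$. The case $s=2$ follows from Propositions \ref{prp:rows} and \ref{prp:net}. In general, by Proposition \ref{prp:rows}, it suffices to prove that $\beta(m,s)=O(q^{-s(m^2/8-m)})$.

Let $p(A)$ be the probability that $(A,X)$ is anisotropic for random $X$, and let $w(A)$ be the proportion of matrices that are conjugate to $A$. The function $p$ has mean $\beta(m,2)$ and is invariant under inner automorphisms. Hence
\[
p(A)\,w(A)\le\beta(m,2).
\]
Call $A$ \emph{rare} if $w(A)<q^{-m^2/8}$. By the rational canonical form there are $O(q^m)$ conjugacy classes, so a random matrix is rare with probability $O(q^{m-m^2/8})$. If $A$ is not rare, then $p(A)=O(q^{-m^2/8})$ by Proposition \ref{prp:net}.

In an anisotropic $s$-tuple, either all entries are rare, or some entry $A$ is not rare and forms an anisotropic pair with each of the other $s-1$ entries. Given $A$, these $s-1$ conditions are independent. Therefore
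\begin{align*}
\beta(m,s)&\le O\bigl(q^{s(m-m^2/8)}\bigr)+s\,\bE\bigl[p(A)^{s-1}\,\mathbf 1_{A\text{ not rare}}\bigr]\\
&\le O\bigl(q^{s(m-m^2/8)}\bigr)+s\,\beta(m,2)\,O\bigl(q^{-(s-2)m^2/8}\bigr).
\end{align*}
The last term is $O(q^{-sm^2/8})$, as required.

(ii) The upper bound comes from Proposition \ref{prp:lower}. If $m\ge9$, then $m^2/8-m\ge m^2/72$, and we use (i). If $m\le9$, then $(s^2-1)/6\ge1/2\ge m^2/162$, and we use Theorem \ref{thm:uniform}.
\end{proof}

\section{Further topics}

\subsubsection*{(1) The transition}
The formula $\delta\sim\eta^N$ holds when $m$ is large compared with $(1+\mu)^2$, and it fails when $m$ is small compared with $(\mu/(D\log q))^{1/2}$. We do not know where the change takes place between these two bounds.

\subsubsection*{(2) The constant for large fields}
If $m$ is large compared with $n\geq3$, our bounds place $-\log_q\delta/(Dm^2)$, for large $q$, roughly between $1/8$ and $1/2$. To find its value, one would need to identify the largest families of determinantal hypersurfaces in $\Gras_t(\bF^n)$ without rational points.

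\subsubsection*{(3) Semifields}
The construction in Proposition \ref{prp:lower} gives only one code when $m<2n$. It is conceivable that the number of semifields of dimension $n$ over a fixed field is $q^{o(n^3)}$. Lemma \ref{lem:spread} does not use the additive structure of the partial spreads to which we apply it.

\section*{Appendix A: Points and masses}

The following three statements are standard forms of the estimates of Lang and Weil \cite{LW54}. Let $Y$ be a constructible subset of an affine space over $\bZ$, let $p$ be a prime, and let $\dim_pY$ be the dimension of $Y$ over $\overline{\bF}_p$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item If $q$ is a power of $p$, then $|Y(\bF_q)|\le Cq^{\dim_pY}$, with $C$ depending only on $Y$.
\item If $|Y(\bF_Q)|=O(Q^e)$ as $Q$ runs through the powers of $p$, then $\dim_pY\le e$.
\item There is a number $q_0(m)$ such that, for $q\ge q_0(m)$, every absolutely irreducible polynomial in $\bF_q[u,v]$ of degree at most $m$ has a zero in $\bF_q^2$.
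\end{enumerate}

\begin{definition}
The \emph{mass} of a collection of objects with finite automorphism groups is the sum of $1/|\Aut P|$ over its isomorphism classes.
\end{definition}

If a finite group $G$ acts on a finite set $S$, and we take the stabilizers as automorphism groups, then the mass of $S$ is $|S|/|G|$. For the pairs of Chapter 4 this yields the usual Hall algebra formula:
\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=4]
\item The mass of the pairs $P$ with a distinguished subpair isomorphic to $P'$, whose quotient is isomorphic to $P''$, is
\[
\frac{|\Ext^1(P'',P')|}{|\Hom(P'',P')|\,|\Aut P'|\,|\Aut P''|}.
\]
\end{enumerate}
Indeed, the isomorphism classes are the orbits of $\Aut P'\times\Aut P''$ on $\Ext^1(P'',P')$, and the automorphism group of such an object is an extension of the corresponding stabilizer by $\Hom(P'',P')$. The same argument applies when $P'$ carries a filtration and all automorphisms are required to preserve it.

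\end{document}
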